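\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
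\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title[Absolute Hodge classes on Hilbert modular varieties]{Absolute Hodge classes and Tate classes\\ on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be a totally real Galois extension of even degree $d$ and let $\pi$ be a nondihedral cuspidal representation of $\GL_2(\A_E)$ of parallel weight two. The $\pi$-part of the cohomology of a Hilbert modular variety can contain more Tate classes than Hirzebruch-Zagier cycles explain. We show that it contains exactly as many Hodge classes, and that every $\Aut(\CC)$-conjugate of such a class in algebraic de Rham cohomology is again a Hodge class modulo $F^{d/2+3}$. If $d=4$, or if $\Gal(E/\QQ)\cong S_3$, the classes are absolute Hodge in the de Rham sense. The main step uses Saito-Kurokawa lifts to show that certain nilpotent operators, one for each real place, respect the algebraic de Rham structure.
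\end{abstract}

\maketitle

\section{Introduction and a statement of the results}\label{intro}

Let $E$ be a totally real field of degree $d\geq 2$ and put $\Sigma:=\Hom(E,\RR)=\Hom(E,\CC)$. Let $Y=(Y^U)_U$ be the tower of Hilbert modular varieties attached to $\mathrm{Res}_{E/\QQ}\GL_2$; it is defined over $\QQ$. Let $\pi=\pi_\infty\otimes\pi^\infty$ be a cuspidal automorphic representation of $\GL_2(\A_E)$ of \emph{weight two}. By this we mean that each $\pi_\sigma$, $\sigma\in\Sigma$, is the lowest discrete series of $\mathrm{PGL}_2(\RR)$. The space
$$
M(\pi):=\Hom_{\GL_2(\A_E^\infty)}\big(\pi^\infty,H^d(Y(\CC),\CC)\big)
$$
has dimension $2^d$.

When $d$ is even one wants to know whether the Hodge and Tate classes in $M(\pi)$ come from algebraic cycles. For $d=2$ they do \cite{HLR,MR}, and $d=4$ was studied by Ramakrishnan \cite{Ra}. Suppose that $E/\QQ$ is Galois and that $\pi$ is not dihedral, and put
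$$
\Gamma:=\{h\in\Gal(E/\QQ):\pi^h\text{ is a twist of }\pi\},\qquad m:=|\Gamma|.
$$
Getz and Hahn \cite{GH} computed the dimension of the space of Tate classes. It is $0$ for odd $m$, and for even $m$ it is
\begin{equation}\label{catalan}
\left(\binom{m}{m/2}-\binom{m}{m/2-1}\right)^{d/m}.
\end{equation}
They proved the Tate conjecture for $M(\pi)$ when this number is $1$, using twisted Hirzebruch-Zagier cycles. These cycles contribute only one line for each involution in $\Gamma$ (see \S\ref{sec-main}). For the remaining classes no construction of cycles is known.

A necessary condition for a Hodge class to be algebraic is that it be absolute Hodge. Deligne conjectured that this always holds, and proved it for abelian varieties by deforming them \cite{De}. Hilbert modular varieties are rigid, and $M(\pi)$ is not known to be the motive of an abelian variety, so his method does not apply. In this paper we give a different one.

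The isomorphism $H^d(Y(\CC),\CC)=H^d_{\dR}(Y/\QQ)\otimes\CC$ lets $\alpha\in\Aut(\CC)$ act by $\alpha_{\dR}:=1\otimes\alpha$. A \emph{Hodge class} is a cuspidal class of type $(d/2,d/2)$ in $(2\ppi i)^{d/2}H^d(Y(\CC),\QQ)$, where $\ppi=3.14\ldots$. As in \cite{CS} we call it \emph{absolute} if all its conjugates under the $\alpha_{\dR}$ are Hodge classes. Let $W(\pi)$ be the $\QQ$-space of Hodge classes in the sum of the isotypic components of $\pi^\infty$ and its $\Aut(\CC)$-conjugates. The $\pi^\infty$-isotypic part of $W(\pi)\otimes\CC$ is $\Hdg(\pi)\otimes\pi^\infty$ for a subspace $\Hdg(\pi)\leq M(\pi)$. Write $F^\bullet$ for the Hodge filtration.

\begin{thm}\label{thm-main}
Let $E/\QQ$ be Galois of even degree $d$ and let $\pi$ be nondihedral of weight two, with any conductor and central character.
\begin{enumerate}
\item The dimension of $\Hdg(\pi)$ is $0$ for odd $m$ and is \eqref{catalan} for even $m$. For every $\ell$ it equals the dimension of the space of $\ell$-adic Tate classes.
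\item For all $\alpha\in\Aut(\CC)$ one has $\alpha_{\dR}W(\pi)\subset W(\pi)+F^{d/2+3}$.
\item If $d=4$, or if $\Gal(E/\QQ)\cong S_3$, then every class in $W(\pi)$ is absolute.
\end{enumerate}
\end{thm}

By (1), the Hodge and Tate conjectures for $M(\pi)$ are equivalent. Part (3) covers classes outside the span of Hirzebruch-Zagier cycles. Indeed, if $\pi$ is a base change from $\QQ$, these cycles span one dimension out of two when $E$ is cyclic quartic, and at most three out of five when $\Gal(E/\QQ)\cong S_3$.

The main ingredient holds for every $E$ and every $\pi$ of weight two. For $\sigma\in\Sigma$ let $\fn_\sigma(\pi)\leq\End\,M(\pi)$ be the line spanned by the following operator. It kills the classes that are holomorphic at $\sigma$, and on those that are antiholomorphic at $\sigma$ it is complex conjugation in the variable $z_\sigma$ alone. Both the Hodge splitting and the partial conjugation are transcendental constructions. Nevertheless the line is algebraic:

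\begin{thm}\label{thm-N}
For all $\sigma\in\Sigma$ and $\alpha\in\Aut(\CC)$ one has
$$
\alpha_{\dR}\,\fn_\sigma(\pi)\,\alpha_{\dR}^{-1}=\fn_{\alpha\circ\sigma}(\pi^\alpha).
$$
\end{thm}

\begin{rems}
(1) We do not prove that the classes are algebraic. Nor do we prove the $\ell$-adic half of Deligne's definition, which would identify the spaces of Hodge and Tate classes and not only their dimensions. For general $d$ we are unable to remove the term $F^{d/2+3}$; the obstruction is made explicit in \eqref{error}.

(2) The algebraicity theorems of \cite{Ra} are stated for all Galois quartic fields. The cycles used there are Hecke translates and twists of Hilbert modular surfaces. By the remark that ends \S\ref{sec-main}, these cannot account for the second class when $E$ is cyclic and $m=4$.

(3) The period relations conjectured by Shimura, and studied by Harris \cite{H2} and Yoshida \cite{Yo}, concern the graded pieces of the Hodge filtration. Theorem \ref{thm-N} also involves the extensions between them, that is, the quasi-periods. We take from Ichino and Prasanna \cite{IP} the idea of restricting classes from a larger Shimura variety whose cohomology in low degree has only one Hodge type. Here it is applied to a complex that is a de Rham complex at $d-1$ places and a coherent sheaf at the last, in the spirit of the plectic structures of \cite{NS}.

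(4) We also need the factorization of the rational Hodge structure conjectured by Oda (see \cite{O1}). A version for square-free level and trivial central character, due to Murty and Ramakrishnan, is announced in \cite[\S 10]{Ra}. We know of no published proof in the generality we need, so we include one.
\end{rems}

The paper is organized as follows. We fix notation in \S\ref{coho}. In \S\ref{sec-L} and \S\ref{sec-factor} we express Betti periods through central $L$-values and factor them, and in \S\ref{sec-count} we count Hodge classes. Theorem \ref{thm-N} is proved in \S\ref{sec-partial} and \S\ref{sec-SK}, which do not depend on \S\S\ref{sec-L}--\ref{sec-count}. The Betti and de Rham results are compared in \S\ref{sec-main}.

\section{Certain cohomology groups}\label{coho}

For the facts recalled here see \cite{GG,Harder}. The central character $\omega$ of $\pi$ has finite order and is trivial at infinity. For $\alpha\in\Aut(\CC)$ there is a weight two representation $\pi^\alpha$ with finite part $\pi^\infty\otimes_\alpha\CC$. Cuspidal cohomology is a Hecke direct summand of both $H^\bullet(Y)$ and $H^\bullet_c(Y)$, defined over $\QQ$ in the Betti and de Rham theories. It is a polarizable Hodge structure of weight $d$, and Hodge types are read off from harmonic cusp forms. Let $\alpha_B$ be the $\alpha$-semilinear map fixing $(2\ppi i)^{\lfloor d/2\rfloor}H^d(Y(\CC),\QQ)$. We obtain two $\alpha$-semilinear bijections
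$$
\alpha_B,\ \alpha_{\dR}:M(\pi)\lto M(\pi^\alpha).
$$

Let $c_\sigma$ be the involution of $M(\pi)$ given by right translation by $\mathrm{diag}(-1,1)\in\GL_2(E_\sigma)$. Let $J_\sigma$ be $1$ on harmonic forms containing $dz_\sigma$ and $-1$ on those containing $d\bar z_\sigma$. The two anticommute and generate an algebra $\fa_\sigma\cong M_2(\CC)$, and $\End\,M(\pi)=\bigotimes_\sigma\fa_\sigma$. In this notation
$$
\fn_\sigma=\CC\cdot c_\sigma(1-J_\sigma)=\{u\in\fa_\sigma:J_\sigma u=u=-uJ_\sigma\}.
$$

Each finite order Hecke character $\chi$ occurs once in $H^0(Y)$, on the line spanned by $\chi\circ\det$. Cup product with this class is an isomorphism $M(\pi)\to M(\pi\otimes\chi)$. It is compatible with $\alpha_B$ and $\alpha_{\dR}$ up to scalars, commutes with $J_\sigma$, and commutes with $c_\sigma$ up to the sign $\chi_\sigma(-1)$. Since $\pi^\vee=\pi\otimes\omega^{-1}$, Poincar\'e duality gives a nondegenerate bilinear form $Q$ on $M(\pi)$, preserved up to scalars by both conjugations. The operators $c_\sigma$ and $J_\sigma$ are skew for $Q$, the first because it reverses orientation. Hence $\fn_\sigma$ consists of skew operators.

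More generally let $D$ be a quaternion algebra over $E$ to which $\pi$ transfers, and let $R\subset\Sigma$ be its set of split real places. Let $k\subset\CC$ be a sufficiently large number field, which we enlarge whenever convenient. The multiplicity space $M_k^D(\pi)$ of the transfer in the middle cohomology of the Shimura variety of $D^\times$, with coefficients in $k$, is a $k$-Hodge structure. It has a basis $(e_\eps)_{\eps\in\{\pm\}^R}$ with $c_\sigma e_\eps=\eps_\sigma e_\eps$. The holomorphic part of $M^D_k(\pi)\otimes_\QQ\CC$ is free of rank one over $k\otimes_\QQ\CC$. Write a generator as
\begin{equation}\label{periods}
f=\sum_\eps\Omega_D^\eps\, e_\eps .
\end{equation}
The translates of $f$ by products of the $c_\sigma$ form a basis adapted to the Hodge decomposition, so $\Omega^\eps_D\in(k\otimes\CC)^\times$. We omit $D$ when $D=M_2(E)$.

We regard elements of $k\otimes\CC$ as families indexed by the embeddings $\alpha:k\to\CC$. Thus $L(\frac12,\pi)$ stands for $(L(\frac12,\pi^\alpha))_\alpha$, and a complex number stands for a constant family. We write $x\sim y$ if $x\in k^\times y$.

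Finally fix $\CC\cong\overline{\QQ}_\ell$, let $\rho$ be the Galois representation of $\pi$ in the cohomological normalization, and let $\rho^\sigma$ be the corresponding representation of $\Gal(\overline\QQ/\sigma E)$. We use the following for nondihedral $\pi$; see \cite{BL,Ca}, and \cite{Ne} for the general statement and for semisimplicity.

\begin{thm}\label{galois}
The Zariski closure of the image under $\rho$ of any open subgroup contains $\SL_2$. A sufficiently small open subgroup of $\Gal(\overline\QQ/\QQ)$ acts on $M_k^D(\pi)\otimes_k\overline\QQ_\ell$ by $\bigotimes_{\sigma\in R}\rho^\sigma$.
\end{thm}

Write $\sigma\approx\sigma'$ if $\rho^\sigma$ and $\rho^{\sigma'}$ are isomorphic on an open subgroup. The space of Tate classes in $\rho^\sigma\otimes\rho^{\sigma'}$ has dimension $1$ if $\sigma\approx\sigma'$ and $0$ otherwise. If $E/\QQ$ is Galois, then Schur's lemma and strong multiplicity one show that the classes of $\approx$ are the sets $\sigma\circ\Gamma$.

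\section{Periods and central values}\label{sec-L}

In \S\S\ref{sec-L}--\ref{sec-count} the degree $d$ is even and $\pi$ is nondihedral. All $L$-functions include their archimedean factors.

For a finite order Hecke character $\chi$ of a number field $L$, let $G(\chi)$ be the family of Gauss sums of its conjugates. Automorphisms of $\CC$ act on Gauss sums through the cyclotomic character. Hence the class of $G(\chi)$ modulo $k^\times$ is multiplicative in $\chi$ and depends only on $\chi|_{\widehat\ZZ^\times}$, not on $L$. If $F/E$ is a quadratic \'etale algebra with character $\eta_F$ and absolute discriminant $d_F$, then $G(\eta_F)\sim d_F^{1/2}$.

\begin{thm}[Shimura \cite{Sh}, Hida \cite{Hi}]\label{hida}
Let $L$ be any number field and $\Pi$ a cuspidal representation of $\GL_2(\A_L)$ that is cohomological with trivial coefficients. For each vector $s$ of signs at the real places of $L$ there is $\Omega^s(\Pi)\in(k\otimes\CC)^\times$ such that
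$$
L(\tfrac12,\Pi\otimes\chi)\in k\cdot G(\chi)\,\Omega^s(\Pi)
$$
for all $k$-valued finite order $\chi$ with signs $s$. If $L$ is totally real these are the periods \eqref{periods}, with $f$ normalized by its Fourier expansion.
\end{thm}

Now let $F/E$ be a quadratic \'etale algebra, let $R\subset \Sigma$ be the set of real places that split in $F$, and put $r=|R|$. Let $\chi$ be a finite order Hecke character of $F$ with $\chi|_{\A_E^\times}=\omega^{-1}$. It has the same sign $\eps_\sigma$ at the two places above $\sigma\in R$. Put
$$
\delta_v:=\epsilon(\tfrac12,\pi_v\otimes\Ind\chi_v)\det(\Ind\chi_v)(-1)\in\{\pm1\}.
$$
The product of the $\delta_v$ is the root number of $L(s,\pi\times\chi)$. By the theorem of Tunnell and Saito (see \cite[Theorem 1.3]{YZZ}), the local quaternion algebra of invariant $\delta_v$ is the unique one on which the transfer of $\pi_v$ has a nonzero $(F_v^\times,\chi_v^{-1})$-equivariant functional. In particular $\delta_v=1$ if $\pi_v$ is unramified, and $\delta_\sigma=1$ if and only if $\sigma\in R$.

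\begin{prop}\label{wald}
Suppose that $L(\frac12,\pi\times\chi)\neq0$, and let $D$ have local invariants $\delta_v$. Then
$$
\frac{\Omega_D^{\eps}}{\Omega_D^{-\eps}}\sim G(\eta_F)\frac{L(\frac12,\pi\times\chi)}{L(1,\pi,\Ad)}.
$$
\end{prop}

\begin{proof}
Let $T=F^\times/E^\times$ and $P_\chi(\phi)=\int_{T(E)\backslash T(\A_E)}\phi\chi$. For pure tensors $\phi,\phi^\vee$ in the transfers of $\pi,\pi^\vee$, Waldspurger's formula with Tamagawa measures reads
\begin{gather*}
P_\chi(\phi)P_{\chi^{-1}}(\phi^\vee)=\frac{\zeta_E(2)L(\frac12,\pi\times\chi)}{2L(1,\pi,\Ad)}\prod_v\beta_v,\\
\beta_v=\frac{L(1,\eta_{F,v})L(1,\pi_v,\Ad)}{\zeta_v(2)L(\frac12,\pi_v\times\chi_v)}\int_{T(E_v)}(t\phi_v,\phi_v^\vee)\chi_v(t)\,dt.
\end{gather*}
See \cite{W2} and \cite[Theorem 1.4]{YZZ}. For split $F$ it is Hecke's integral combined with the Rankin-Selberg formula for the Petersson product.

Give $T(E_v)$ instead the measure $dy/|y|$ for $v\in R$, total volume $1$ at the other real places, and rational volumes on compact open subgroups at the finite places. This multiplies the global measure, and hence the constant in the formula, by a rational multiple of $|d_F/d_E|^{1/2}$. By Siegel's theorem $\zeta_E(2)\in\ppi^dd_E^{1/2}\QQ^\times$. Take $\phi$ and $\phi^\vee$ of weights $2$ and $-2$ at each $\sigma\in R$. There the local integral is $\int_0^\infty4(1+y)^{-2}dy=4$ times the pairing, and the quotient of gamma factors is rational. At the other real places that quotient lies in $\ppi^{-1}\QQ^\times$. So if $x,x^\vee$ are the finite parts of $\phi,\phi^\vee$,
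\begin{equation}\label{W}
\frac{P_\chi(\phi)P_{\chi^{-1}}(\phi^\vee)}{\ppi^r(\phi,\phi^\vee)}=c\,|d_F|^{1/2}\frac{L(\frac12,\pi\times\chi)}{L(1,\pi,\Ad)}\cdot\frac{\beta^\infty(x,x^\vee)}{(x,x^\vee)},
\end{equation}
where $c\in\QQ^\times$ is the same for all conjugates of $(\pi,\chi)$. At a finite place the integral is a finite sum plus geometric series, so $\beta^\infty$ is $\Aut(\CC)$-equivariant. It is not identically zero, by the choice of $D$. Choose $k$-rational $x,x^\vee$ for which the last quotient is defined and nonzero; as a family it lies in $k^\times$.

We now read the left side in cohomology. The adelic orbit of $T$, weighted by $\chi$ and oriented by $\bigwedge_{\sigma\in R} dy_\sigma/y_\sigma$, is an $r$-cycle with coefficients in $k$ (a Borel-Moore cycle if $F$ is split). Translation by $-1\in T(E_\sigma)=\RR^\times$ shows that $c_\sigma$ multiplies it by $\eps_\sigma$. Let $f^\vee=\sum\Omega'^{\eps}e'_\eps$ generate the antiholomorphic part for $\pi^\vee$, and let $\phi,\phi^\vee$ correspond to $f(x),f^\vee(x^\vee)$. Integrating over the cycles for $\chi$ and $\chi^{-1}$ gives
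$$
i^rP_\chi(\phi)\in k\,\Omega_D^\eps,\qquad(-i)^rP_{\chi^{-1}}(\phi^\vee)\in k\,\Omega'^{\eps}.
$$
Neither vanishes, by \eqref{W}. The Tamagawa number is $2$ and the Gauss-Bonnet volume is rational, so the Poincar\'e pairing satisfies $\langle f,f^\vee\rangle\sim(\ppi i)^r(\phi,\phi^\vee)$. All other translates of $f$ are orthogonal to $f^\vee$ by type, and $e_{-\eps}$ pairs only with $e'_\eps$. Projecting $f$ to the line of $e_{-\eps}$ therefore gives $\langle f,f^\vee\rangle\sim\Omega_D^{-\eps}\Omega'^{\eps}$. Thus the left side of \eqref{W} is $\sim i^r\Omega_D^\eps/\Omega_D^{-\eps}$. As $d$ is even, $i^r|d_F|^{1/2}=\pm d_F^{1/2}\sim G(\eta_F)$.
\end{proof}

\section{Factoring the periods}\label{sec-factor}

We use the following nonvanishing theorem.

\begin{thm}[Friedberg-Hoffstein \cite{FH}]\label{FH}
Let $\Pi$ be a unitary cuspidal representation of $\GL_2$ over a number field, and prescribe quadratic characters at finitely many places. If $\Pi$ is self-dual, assume that some quadratic twist with these local components has root number $1$. Then $L(\frac12,\Pi\otimes\eta)\neq0$ for infinitely many quadratic $\eta$ with these local components.
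\end{thm}

In particular, for each $\gamma\in\{\pm\}^\Sigma$ there is a finite order $\chi_\gamma$ with signs $\gamma$ such that $(\chi_\gamma^2\omega)^2\neq1$ and $L(\frac12,\pi\otimes\chi_\gamma)\neq0$. Apply Proposition \ref{wald} to $F=E\times E$ and the character $(\chi_\gamma,\chi_\gamma^{-1}\omega^{-1})$. With Theorem \ref{hida} it gives
\begin{equation}\label{riemann}
L(1,\pi,\Ad)\sim G(\omega^{-1})\,\Omega^\gamma\Omega^{-\gamma}.
\end{equation}

The character $\omega$ need not be a square, so $\pi$ need not have a self-dual twist. We pass to a quadratic extension over which it does. Let $S$ be the set of finite places where $\pi$ ramifies. For $v\in S$ fix a quadratic field extension $L_v/E_v$. The character $\omega_v^{-1}\circ N$ of $L_v^\times$ is trivial on $-1$, so we may also fix a square root $\mu_v$ of it. Put
$$
\delta_v=\epsilon(\tfrac12,\pi_v\otimes\Ind\mu_v)\det(\Ind\mu_v)(-1)\qquad(v\in S).
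$$
The proof below shows that these are signs of the kind considered in \S\ref{sec-L}. Let $n$ be the number of them equal to $-1$. If $R\subset\Sigma$ and $|R|\equiv n\pmod2$, let $D_R$ be the quaternion algebra ramified at these $n$ places and at $\Sigma-R$, and put
$$
q_R(\eps):=\Omega_{D_R}^\eps/\Omega_{D_R}^{-\eps}.
$$

\begin{lem}\label{klein}
Let $L/E$ be a quadratic field extension of any signature, with completions $L_v$ at $v\in S$, and let $s$ be a vector of signs at its real places. Let $R$ be the set of $\sigma\in\Sigma$ that split in $L$ and above which $s$ has two equal signs $\eps_\sigma$. If $|R|\equiv n\pmod 2$, then the base change $\pi_L$ satisfies
$$
q_R(\eps)\sim G(\eta_L\omega^{-1})\,\Omega^s(\pi_L)/L(1,\pi,\Ad).
$$
\end{lem}

\begin{proof}
An element of $L^\times$ that is everywhere locally a square is a square. So the $2$-torsion of the idele class group of $L$ is the image of $\prod_w\{\pm1\}$. The character $\omega^{-1}\circ N$ is trivial on it, and therefore has a square root $\mu$. After a quadratic twist, $\mu$ has signs $s$ and components $\mu_v$ above $S$.

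The symmetric square of $\Ind_L^E\mu$ contains $\Ind_L^E\mu^2=\omega^{-1}\oplus\omega^{-1}\eta_L$. Thus $\Ind_L^E\mu$ preserves a nondegenerate quadratic form up to the multiplier $\omega^{-1}$. The two isotropic lines of this form define a quadratic \'etale algebra $F$ and a character $\chi$ with
$$
\Ind_L^E\mu\cong\Ind_F^E\chi,\qquad\det\Ind_L^E\mu=\omega^{-1}\eta_F.
$$
Computing the determinant from either induction gives
\begin{equation}\label{dets}
\chi|_{\A_E^\times}=\omega^{-1},\qquad\eta_F=\omega\,\eta_L\,\mu|_{\A_E^\times}.
\end{equation}
Complex conjugation at $\sigma$ acts by the scalar $\eps_\sigma$ if $\sigma\in R$ and has determinant $-1$ otherwise. Hence $(F,\chi)$ is as in \S\ref{sec-L}, with the same $R$, $\eps$ and $\delta_v$.

The representation $\pi_L\otimes\mu$ is cuspidal with trivial central character. Its $L$-function is $L(s,\pi\times\chi)$, which has root number $(-1)^{n+d-|R|}=1$. By Theorem \ref{FH} we may change $\mu$ by a quadratic character, trivial above $S$ and at infinity, so that the central value is nonzero. Proposition \ref{wald} over $E$ and Theorem \ref{hida} over $L$ now give
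$$
q_R(\eps)\sim G(\eta_F)G(\mu)\,\Omega^s(\pi_L)/L(1,\pi,\Ad).
$$
Since $\mu^2|_{\A_E^\times}=\omega^{-2}$, \eqref{dets} shows that $G(\eta_F)G(\mu)\sim G(\eta_L\omega^{-1})$.
\end{proof}

\begin{prop}\label{ratio}
If $|R|\equiv n\pmod2$, then for all $\eps\in\{\pm\}^R$ and $\gamma\in\{\pm\}^{\Sigma-R}$
$$
q_R(\eps)\sim\frac{G(\omega^{-1})\,\Omega^{\eps,\gamma}\,\Omega^{\eps,-\gamma}}{L(1,\pi,\Ad)}\sim\frac{\Omega^{\eps,\gamma}}{\Omega^{-\eps,\gamma}}.
$$
\end{prop}

\begin{proof}
Let $\chi_0=\chi_{(\eps,\gamma)}$. As $\pi\otimes\chi_0$ is not self-dual, Theorem \ref{FH} gives a quadratic field $L$ with completions $L_v$ at $S$, real exactly above $R$, such that $L(\frac12,\pi\otimes\chi_0\eta_L)\neq0$. Apply Theorem \ref{hida} to both sides of
$$
L(\tfrac12,\pi_L\otimes(\chi_0\circ N))=L(\tfrac12,\pi\otimes\chi_0)L(\tfrac12,\pi\otimes\chi_0\eta_L).
$$
We get $\Omega^s(\pi_L)\sim G(\eta_L)\Omega^{\eps,\gamma}\Omega^{\eps,-\gamma}$, where $s$ is $\eps_\sigma$ at both places above $\sigma\in R$. The first relation follows from Lemma \ref{klein}, and the second from \eqref{riemann}.
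\end{proof}

\begin{thm}\label{oda}
There are $k$-Hodge structures $V_\sigma$ of rank $2$ and weight $1$ and an isomorphism $M_k(\pi)\cong\bigotimes_{\sigma}V_\sigma$ under which $\End_k(V_\sigma)\otimes_{k,\alpha}\CC=\fa_\sigma(\pi^\alpha)$ for every $\alpha$.
\end{thm}

\begin{proof}
We claim that modulo $k^\times$ the quotient $t_\sigma:=\Omega^{+,\gamma}/\Omega^{-,\gamma}$ does not depend on $\gamma\in\{\pm\}^{\Sigma-\{\sigma\}}$. If $n$ is odd, this is Proposition \ref{ratio} with $R=\{\sigma\}$. If $n$ is even, take $R=\Sigma-\{\sigma,\sigma'\}$. The proposition gives $\Omega^{\eps,+,+}\Omega^{\eps,-,-}\sim\Omega^{\eps,+,-}\Omega^{\eps,-,+}$, which says that the class of $t_\sigma$ is unchanged when the sign at $\sigma'$ is changed. This proves the claim.

After rescaling the $e_\eps$ and $f$ we have $f=\bigotimes_\sigma(t_\sigma e_++e_-)$. Put $V_\sigma=ke_+\oplus ke_-$, with $V_\sigma^{1,0}$ and $V_\sigma^{0,1}$ generated by $t_\sigma e_++e_-$ and $t_\sigma e_+-e_-$. The complex conjugate of $f$ is a multiple of $(\prod_\sigma c_\sigma)f$. So $\bar t_\sigma=-t_\sigma$, and $V_\sigma$ is a Hodge structure. The operators $c_\sigma$ and $J_\sigma$ act through the factor $V_\sigma$, which gives the last assertion.
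\end{proof}

In this notation Proposition \ref{ratio} says that
\begin{equation}\label{q}
q_R(\eps)\sim\prod_{\sigma\in R}t_\sigma^{\eps_\sigma}.
\end{equation}

\section{Counting Hodge classes}\label{sec-count}

\begin{lem}\label{lefschetz}
For $\sigma,\sigma'\in\Sigma$, possibly equal, the space of Hodge classes in $V_\sigma\otimes_kV_{\sigma'}$ has dimension at most $1$. It is zero unless $\sigma\approx\sigma'$.
\end{lem}

\begin{proof}
Consider a Hodge structure of the shape \eqref{periods} with $|R|=2$. Its $(1,1)$-part is generated by $\Omega^{++}e_{++}-\Omega^{--}e_{--}$ and $\Omega^{+-}e_{+-}-\Omega^{-+}e_{-+}$. So the dimension of its space of Hodge classes is the number of relations that hold among $\Omega^{++}\sim\Omega^{--}$ and $\Omega^{+-}\sim\Omega^{-+}$. For $V_\sigma\otimes V_{\sigma'}$ these relations are $t_\sigma t_{\sigma'}\sim1$ and $t_\sigma\sim t_{\sigma'}$.

If $n$ is odd, then $V_\sigma\cong M_k^{D_{\{\sigma\}}}(\pi)$ by \eqref{q}. Thus $V_\sigma\otimes V_{\sigma'}$ occurs in $H^2$ of a product of two Shimura curves. If $n$ is even and $\sigma\neq\sigma'$, then by \eqref{q} it has as many Hodge classes as $M_k^{D_{\{\sigma,\sigma'\}}}(\pi)$, which occurs in $H^2$ of a Shimura surface (or of its smooth compactification). In both cases Hodge classes are algebraic by the Lefschetz $(1,1)$ theorem. They are therefore Tate classes in $\rho^\sigma\otimes\rho^{\sigma'}$, and the lemma follows.

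It remains to exclude $t_\sigma^2\sim1$ when $n$ is even. Choose a totally real $L$ as in Lemma \ref{klein}, and let $w,w'$ be its places above $\sigma$. The representation $\pi_L$ is nondihedral and $[L:\QQ]$ is even, so it has invariants $t_w,t_{w'}$. Apply Lemma \ref{klein} and \eqref{q} with $R=\Sigma$ to two vectors $\eps$ that differ only at $\sigma$, and divide. We find $t_wt_{w'}\sim t_\sigma^2$. The nontrivial automorphism of $L/E$ fixes $\pi_L$ and acts on the Hodge structure $M_k(\pi_L)$, exchanging $c_w$ and $c_{w'}$. So $t_w\sim t_{w'}$. If $t_\sigma^2\sim1$, then $V_w\otimes V_{w'}$ has two independent Hodge classes. This contradicts the case of distinct places, applied to $\pi_L$.
\end{proof}

Suppose now that $E/\QQ$ is Galois. An element $h\in\Gamma$ acts on $Y$ over $\QQ$. Following this action by a twist gives an automorphism $A_h$ of $M(\pi)$. It is well defined up to a scalar because $\pi$ is not dihedral, and up to scalars it is compatible with $\alpha_B$ and $\alpha_{\dR}$. Conjugation by the $A_h$ is an action of $\Gamma$ on $\End\,M(\pi)$. It permutes the $J_\sigma$, the $\fa_\sigma$ and the $\fn_\sigma$, simply transitively within each class of $\approx$. Put
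$$
\fs:=\Big(\bigoplus_\sigma[\fa_\sigma,\fa_\sigma]\Big)^\Gamma\cong\mathfrak{sl}_2^{\,d/m}.
$$

\begin{prop}\label{count}
One has $\Hdg(\pi)=M(\pi)^{\fs}$, and Theorem \ref{thm-main}(1) holds.
\end{prop}

\begin{proof}
Let $\mathfrak h$ be the image in $\End\,M(\pi)$ of the complexified Lie algebra of the Hodge group. It is reductive, and its invariants are $\Hdg(\pi)$. It lies in $\bigoplus[\fa_\sigma,\fa_\sigma]$ by Theorem \ref{oda} and it commutes with the $A_h$, so $\mathfrak h\leq\fs$. By Lemma \ref{lefschetz} it acts irreducibly on each $V_\sigma\otimes_k\CC$, and these representations are not isomorphic for inequivalent places. Goursat's lemma gives $\mathfrak h=\fs$.

As an $\fs$-module, $M(\pi)$ is the exterior tensor product of $d/m$ copies of the $m$-th tensor power of the standard representation. Its invariants have the stated dimension \cite[\S 2]{GH}. The Tate classes have the same dimension by Theorem \ref{galois} and \cite[Proposition 4.1]{GH}.
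\end{proof}

\section{Partial de Rham cohomology}\label{sec-partial}

In this section and the next, $E$ is any totally real field with $d\geq2$ and $\pi$ is any representation of weight two. Fix $\sigma\in\Sigma$ and put $I=\Sigma-\{\sigma\}$.

Give $V=M_2(E)\oplus E$ the quadratic form $\det x+t^2$, which has signature $(3,2)$ at every real place. Let $G=\SO(V)\cong\mathrm{PGSp}_4$. The group
$$
G_1=\{(g_1,g_2)\in\GL_2\times\GL_2:\det g_1=\det g_2\}
$$
maps to $G$ through $x\mapsto g_1xg_2^{-1}$. The Shimura varieties $Z$ of $G$ and $Z_1$ of $G_1$ come with morphisms
$$
Z\stackrel{j}{\longleftarrow}Z_1\stackrel{p}{\lto}Y\times Y
$$
over $\QQ$. We work at sufficiently small levels, where $p$ is finite \'etale.

Over $\CC$ the cotangent bundles of $Z$ and $Z_1$ split as $\bigoplus_{\sigma'}\Omega_{\sigma'}$, and the flat bundle attached to $V$ splits as $\bigoplus_{\sigma'}\mathcal V_{\sigma'}$. Let $\mathcal L_\sigma\subset\mathcal V_\sigma$ be the line bundle of Hodge type $(1,-1)$. It depends only on the coordinate at $\sigma$, so it is flat along the foliation on which that coordinate is constant. Its de Rham complex along the leaves is
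$$
\mathcal K_\sigma:=\Big(\textstyle\bigwedge^\bullet\bigoplus_{\sigma'\in I}\Omega_{\sigma'}\Big)\otimes\mathcal L_\sigma^{2}.
$$
Choose a smooth projective toroidal compactification $\overline Z$ over $\QQ$ with normal crossings boundary. The connection on the canonical extension of $\mathcal V_\sigma$ has logarithmic poles. Hence the subcanonical extensions of the terms of $\mathcal K_\sigma$ form a complex $\mathcal K_\sigma^{\mathrm{sub}}$. Put
$$
\HH_\sigma:=\HH^{2d-2}(\overline Z,\mathcal K_\sigma^{\mathrm{sub}}).
$$
This space is finite dimensional, independent of the compactification, and acted on by Hecke operators, because the same is true term by term \cite{H1}.

On $Z_1$ the bundle $\Omega_\sigma$ has rank two, and the Kodaira-Spencer isomorphism gives $j^*\mathcal L_\sigma^2\cong\bigwedge^2\Omega_\sigma$. Thus pull-back maps $\mathcal K_\sigma[-2]$ to the subcomplex $\bigwedge^2\Omega_\sigma\wedge\Omega_{Z_1}^{\bullet-2}$ of the full de Rham complex of $Z_1$. We obtain
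\begin{equation}\label{res}
\HH_\sigma\stackrel{j^*}{\lto}H^{2d}_{\dR}(Z_1)\stackrel{p_*}{\lto}H^{2d}_{\dR}(Y\times Y)\lto\End\,M(\pi)\otimes\pi^\infty\otimes\pi^{\vee\infty}.
\end{equation}
The last map is the projection to an isotypic component, where we identify $M(\pi)\otimes M(\pi^\vee)$ with $\End\,M(\pi)$ by Poincar\'e duality.

Let $\tau$ be a cuspidal representation of $\mathrm{PGL}_2(\A_E)$ that is discrete of weight $2$ at $\sigma$ and of weight $4$ at each place of $I$. Let $\HH_\sigma[\tau]$ be the generalized eigenspace on which almost all spherical Hecke operators have the Satake parameters of $\tau\boxplus|\cdot|^{1/2}\boxplus|\cdot|^{-1/2}$. Let $\mathfrak r_\sigma(\pi,\tau)$ be the smallest subspace of $\End\,M(\pi)$ such that, at all levels, \eqref{res} maps $\HH_\sigma[\tau]$ into $\mathfrak r_\sigma(\pi,\tau)\otimes\pi^\infty\otimes\pi^{\vee\infty}$.

Every step of this construction is algebraic. By the theory of canonical models of automorphic bundles (see \cite{H1}), conjugation by $\alpha$ carries $\mathcal K_\sigma$ to $\mathcal K_{\alpha\circ\sigma}$. Also $\tau^\alpha$ is cuspidal, of weight $2$ at $\alpha\circ\sigma$ and $4$ elsewhere. Hence
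\begin{equation}\label{conj}
\alpha_{\dR}\,\mathfrak r_\sigma(\pi,\tau)\,\alpha_{\dR}^{-1}=\mathfrak r_{\alpha\circ\sigma}(\pi^\alpha,\tau^\alpha).
\end{equation}

We now compute \eqref{res} analytically. Let $C^\bullet$ be the complex of smooth $\mathcal L_\sigma^2$-valued forms on $Z(\CC)$ that contain no holomorphic differentials at $\sigma$ and are rapidly decreasing together with all their derivatives. Its differential is $\mathsf D=\sum_{\sigma'\in I}d_{\sigma'}+\bar\partial_\sigma$. The rapidly decreasing Dolbeault complex of an automorphic bundle computes the cohomology of its subcanonical extension \cite{H1,HZ}. Filtering by holomorphic degree, we get $\HH_\sigma=H^{2d-2}(C^\bullet)$. The image under \eqref{res} of the class of $\eta\in C^{2d-2}$ is determined by the integrals
$$
\lambda_\xi(\eta):=\int_{Z_1(\CC)}j^*\eta\wedge p^*\xi,
$$
where $\xi$ runs over the harmonic cusp forms of degree $2d$ on $Y\times Y$.

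\begin{lem}\label{harmonic}
Let $\eta\in C^{2d-2}$ be closed, and let $P\eta$ be its orthogonal projection to the square integrable harmonic forms. Then $\lambda_\xi(\eta)=\lambda_\xi(P\eta)$.
\end{lem}

\begin{proof}
The Laplacian $\square=\mathsf D\mathsf D^*+\mathsf D^*\mathsf D$ is a sum of nonnegative operators, one for each real place. By the lemmas of Kuga and Okamoto-Ozeki each is given by the Casimir operator at that place. So $e^{-t\square}$ comes from an operator on $L^2(G(E)\backslash G(\A_E))$ that commutes with right translation. It follows that $e^{-t\square}\eta\to P\eta$ in the topology of smooth vectors, and that
$$
\eta-e^{-t\square}\eta=\mathsf D\int_0^t\mathsf D^*e^{-s\square}\eta\,ds
$$
is the differential of a form whose coefficients are smooth vectors. By Sobolev's lemma, smooth vectors embed continuously in functions of uniform moderate growth. Since $\xi$ is closed and rapidly decreasing, $\lambda_\xi$ is continuous on such forms and vanishes on their differentials.
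\end{proof}

\begin{prop}\label{inline}
One has $\mathfrak r_\sigma(\pi,\tau)\leq\fn_\sigma(\pi)$.
\end{prop}

\begin{proof}
Let $\eta$ represent a class in $\HH_\sigma[\tau]$. The projection $P$ kills $\mathsf DC^\bullet$ and commutes with Hecke operators, and harmonic forms lie in the discrete spectrum \cite{BG}. So $P\eta$ lies in a sum of discrete automorphic representations $\Pi$ with the Satake parameters above.

These $\Pi$ are the Saito-Kurokawa representations attached to $\tau$, that is, the theta lifts of its Waldspurger packet on the metaplectic group \cite{PS,Gan}. At $\sigma'\in I$ there are two possibilities for $\Pi_{\sigma'}$, namely the lifts of the discrete series of weights $5/2$ and $-5/2$ (see also \cite{Sch}). The second is a discrete series representation and has relative Lie algebra cohomology only in degree $3$. The first has no cohomology below degree $2$. In degree $2$ its cohomology is a line of type $(1,1)$, given by the Kudla-Millson form \cite{KM}. That form changes sign with the orientation of the negative plane, so the nonidentity component of $G(E_{\sigma'})$ acts on the line by $-1$.

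The degree of $P\eta$ is $2|I|$. It must therefore have degree $0$ at $\sigma$ and lie in this line at each $\sigma'\in I$. By Lemma \ref{harmonic}, any $u\in\mathfrak r_\sigma(\pi,\tau)$, viewed in $M(\pi)\otimes M(\pi^\vee)$, has type $(2,0)$ at $\sigma$ and satisfies
$$
(J_{\sigma'}\otimes J_{\sigma'})u=(c_{\sigma'}\otimes c_{\sigma'})u=-u\qquad(\sigma'\in I).
$$
Since $J_{\sigma'}$ and $c_{\sigma'}$ are skew, this says that the endomorphism $u$ commutes with $\fa_{\sigma'}$. Hence $u\in\fa_\sigma$. Its type at $\sigma$ gives $J_\sigma u=u=-uJ_\sigma$.
\end{proof}

\section{Restricting Saito-Kurokawa lifts}\label{sec-SK}

\begin{prop}\label{nonzero}
There is a representation $\tau$ as in \S\ref{sec-partial} with $\mathfrak r_\sigma(\pi,\tau)\neq0$.
\end{prop}

\begin{proof}
We use the theta correspondence between $\widetilde{\SL}_2$ and $G$, for the standard additive character. At $\sigma'\in I$ take the Kudla-Millson Schwartz form. It is a closed $(1,1)$-form of weight $5/2$. At $\sigma$ take the Gaussian times the square of the complex coordinate of the projection to the negative plane. This is a section of $\mathcal L_\sigma^2$ of weight $-3/2$, and is the kernel used by Oda \cite{O2} to construct holomorphic forms. Together with a finite Schwartz function these give a theta kernel $\Theta(g)$, an $\mathcal L_\sigma^2$-valued form of degree $2d-2$ on $Z(\CC)$. If the finite Schwartz function is a product with respect to $V=M_2(E)\oplus E$, then
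\begin{equation}\label{seesaw}
j^*\Theta(g)=\Theta_0(g)\,\vartheta(g).
\end{equation}
Here $\Theta_0$ is the analogous kernel for $(M_2(E),\det)$, and $\vartheta$ is a holomorphic theta series of weight $1/2$ for the form $t^2$. We fix a nonzero $\vartheta$.

\emph{Step 1: a lift of $\pi$ to $\SL_2$.} Let $\xi=\xi_1\boxtimes\xi_2$, where $\xi_1$ and $\xi_2$ are harmonic forms belonging to $\pi^\vee$ and $\pi$, both antiholomorphic at $\sigma$. Put
$$
\Psi(g)=\int_{Z_1(\CC)}\Theta_0(g)\wedge p^*\xi.
$$
Choose $b\in E^\times$ that is negative exactly at $\sigma$. The form $b\det$ has the same symmetric space as $\det$, with the complex structure conjugated in one of the two variables $z_\sigma,w_\sigma$. Up to scaling, our Schwartz form at $\sigma$ is the $dz_\sigma\wedge dw_\sigma$-component of the Kudla-Millson form of $b\det$. The other components have zero product with $\xi$. So $\Psi$ is obtained by conjugating with $\mathrm{diag}(b,1)$ from the Kudla-Millson lift of $\xi$ for $b\det$.

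By \cite{KM} that lift is holomorphic of weight $2$, and its Fourier coefficients are the periods of $\xi$ over special cycles. Its constant terms are periods of $\xi$ against invariant forms, and vanish. The special cycles for $b\det$ are the graphs of $c_\sigma$ composed with Hecke translations. Their periods are Poincar\'e pairings of $\xi_2$ with translates of $c_\sigma\xi_1$, and do not all vanish for suitable $\xi$. We may therefore assume that $\Psi\neq0$. It is a cusp form, holomorphic of weight $2$ at $I$ and antiholomorphic of weight $-2$ at $\sigma$.

\emph{Step 2: a form of half-integral weight.} We follow the method of Burger and Sarnak \cite{BS}. Fix a finite place $v$. For $h\in\widetilde\SL_2(E_v)$ put $\Phi_h=\Psi\cdot R(h)\vartheta$, where $R$ denotes right translation. Let $\mathcal H$ be the closed subrepresentation of $L^2$ generated by all the $\Phi_h$. At each place of the nonempty set $I$, the form $\Phi_h$ is a lowest weight vector of weight $5/2$. So $\mathcal H$ is a sum of cuspidal representations $\tilde\tau$ orthogonal to the elementary theta series.

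By Waldspurger \cite{W1} each $\tilde\tau$ has a cuspidal Shimura lift $\tau$ to $\mathrm{PGL}_2$, of weight $4$ at $I$. If $\tau_\sigma$ has Laplace eigenvalue $\frac14-s^2$, then $\tilde\tau_\sigma$ has eigenvalue $\frac14(1-s^2)$. Either $\tau_\sigma$ is discrete and $s\in\frac12+\ZZ$, or $|\mathrm{Re}\,s|\leq\frac14$ by \cite{GJ}. Thus among the possible eigenvalues of $\tilde\tau_\sigma$ the value $3/16$ is isolated, and it occurs only when $\tau_\sigma$ has weight $2$.

For $g\in\widetilde\SL_2(E_\sigma)$ we have
$$
\langle R(g)\Phi_h,\Phi_h\rangle=\int_{\SL_2(E)\backslash\SL_2(\A_E)}\big(R(g)\Psi\cdot\overline\Psi\big)(x)\,\big(R(g)\vartheta\cdot\overline\vartheta\big)(xh)\,dx.
$$
The first factor is bounded and the second is integrable. By strong approximation and the Howe-Moore theorem, the action of $\SL_2(E_v)$ is mixing. Hence as $h\to\infty$ the integral tends to $\langle R(g)\Psi,\Psi\rangle\langle R(g)\vartheta,\vartheta\rangle$, locally uniformly in $g$. The cyclic representation with this matrix coefficient is therefore weakly contained in $\mathcal H$.

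This coefficient has weight $-3/2$, and at $\mathrm{diag}(e^t,e^{-t})$ it is a positive multiple of $(\cosh t)^{-2-1/2}$. In particular it is square integrable. The corresponding coefficient of the discrete series of highest weight $-3/2$ is $(\cosh t)^{-3/2}$. The inner product of the two is a positive multiple of
$$
\int_0^\infty(\cosh t)^{-4}\sinh 2t\,dt>0.
$$
So the cyclic representation contains this discrete series, whose eigenvalue is $3/16$. By isolation, some $\tilde\tau\leq\mathcal H$ has eigenvalue $3/16$ at $\sigma$. Some $\Phi_h$ has a nonzero projection $\varphi$ to $\tilde\tau$. The cusp form $\varphi$ is holomorphic of weight $5/2$ at $I$ and antiholomorphic of weight $-3/2$ at $\sigma$.

\emph{Step 3: its lift to $G$.} Change the finite Schwartz function so that $\vartheta$ is replaced by $R(h)\vartheta$ in \eqref{seesaw}, and put
$$
\eta=\int_{\SL_2(E)\backslash\SL_2(\A_E)}\overline{\varphi(g)}\,\Theta(g)\,dg.
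$$
This form has the Saito-Kurokawa eigenvalues of $\tau$ \cite{PS}. It is closed in the variables at $I$ and holomorphic at $\sigma$ \cite{O2}, so $\mathsf D\eta=0$.

By the tower property, $\eta$ is cuspidal provided that $\tilde\tau$ has zero lift to the orthogonal group of the sum of a hyperbolic plane and the form $t^2$. That lift is nonzero only if $\tilde\tau$ has a nonzero first Fourier coefficient \cite{W1,PS}. Since $\tilde\tau_\sigma$ is antiholomorphic, its Fourier coefficients are supported on elements that are negative at $\sigma$. Thus $\eta$ is cuspidal and defines a class in $\HH_\sigma[\tau]$. Finally \eqref{seesaw} gives
$$
\lambda_\xi(\eta)=\langle\Phi_h,\varphi\rangle=\langle\varphi,\varphi\rangle\neq0.
$$
The integrals may be interchanged because $\varphi$ and $\xi$ are rapidly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-N}]
Propositions \ref{inline} and \ref{nonzero} give a $\tau$ with $\mathfrak r_\sigma(\pi,\tau)=\fn_\sigma(\pi)$. By \eqref{conj} the conjugate of this line is $\mathfrak r_{\alpha\circ\sigma}(\pi^\alpha,\tau^\alpha)$. By Proposition \ref{inline} again, it lies in the line $\fn_{\alpha\circ\sigma}(\pi^\alpha)$.
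\end{proof}

\section{Proof of the main theorem}\label{sec-main}

We return to the hypotheses of Theorem \ref{thm-main}. Part (1) is Proposition \ref{count}, so we may assume that $m$ is even.

Choose generators $N_\sigma$ of the lines $\fn_\sigma$ that are permuted by $\Gamma$. They are unique up to one scalar for each class of $\approx$. Let $v$ span the line on which every $J_\sigma$ is $-1$. Then $M(\pi)$ is freely generated by $v$ over the commutative algebra $\CC[N_\sigma:\sigma\in\Sigma]$, in which $N_\sigma^2=0$. For $X\subset\Sigma$ put $N_X=\prod_{\sigma\in X}N_\sigma$. The vectors $N_Xv$ with $|X|\geq q$ span $F^q$.

Let $\mathcal P\leq\QQ[x_\sigma:\sigma\in\Sigma]$ be the span of the products $\prod(x_\sigma-x_{\sigma'})$, taken over the partitions of $\Sigma$ into pairs $\{\sigma,\sigma'\}$ with $\sigma\approx\sigma'$. By Proposition \ref{count} and the first fundamental theorem of invariant theory for $\SL_2$, the map
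$$
\iota_\pi:\mathcal P\otimes\CC\lto\Hdg(\pi),\qquad P\longmapsto P(N)v,
$$
is an isomorphism. Each $P$ is homogeneous of degree $m/2$ in the variables of each class, so $\iota_\pi$ is independent of our choices up to a scalar. An automorphism $\alpha$ of $\CC$ permutes $\Sigma$ and preserves $\approx$. We write $P\mapsto\alpha\cdot P$ for the resulting action on $\mathcal P$.

\begin{lem}\label{two}
For each $\alpha\in\Aut(\CC)$ there are $\kappa,\kappa'\in\CC^\times$ such that for all $P\in\mathcal P$
$$
\alpha_B\iota_\pi(P)=\kappa\,\iota_{\pi^\alpha}(P),\qquad\alpha_{\dR}\iota_\pi(P)\equiv\kappa'\,\iota_{\pi^\alpha}(\alpha\cdot P)\pmod{F^{d/2+3}}.
$$
\end{lem}

\begin{proof}
By Theorem \ref{oda}, $\alpha_B$ preserves the tensor factorization. It carries $(N_\sigma)$ to a $\Gamma$-equivariant system of nilpotent elements of the $\fa_\sigma(\pi^\alpha)$. It carries $v$ to a pure tensor that spans a $\Gamma$-stable line and is not killed by their product. Any two such data differ by an element of $\GL_2(\CC)^{d/m}$, acting diagonally within each class. This group acts on the $\fs$-invariants by scalars, which proves the first assertion.

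By Theorem \ref{thm-N}, the operators $N'_{\alpha\circ\sigma}:=\alpha_{\dR}N_\sigma\alpha_{\dR}^{-1}$ are a $\Gamma$-equivariant system of generators of the lines $\fn_{\alpha\circ\sigma}(\pi^\alpha)$. Use them, and an antiholomorphic vector $v'$, to define $\iota_{\pi^\alpha}$. The vector $\alpha_{\dR}v$ need not be antiholomorphic. It does generate $M(\pi^\alpha)$ over $\CC[N']$, so
$$
\alpha_{\dR}v=\kappa'\exp(b)v'
$$
for a unique scalar $\kappa'$ and a unique $b\in\CC[N']$ without constant term. The lines through $\alpha_{\dR}v$ and $v'$ are both stable under the $A_h$. Hence $b$ is $\Gamma$-invariant.

By type, $Q(v,N_Xv)=0$ for $X\neq\Sigma$. Conjugating this relation and using that the $N'_\sigma$ are skew gives
$$
Q\big(v',N'_X\exp(b+b^*)v'\big)=0\qquad(X\neq\Sigma),
$$
where $b^*(N')=b(-N')$. The left side is a nonzero multiple of the coefficient of $N'_{\Sigma-X}$ in $\exp(b+b^*)$. Therefore $b+b^*=0$, and $b=b_1+b_3+\cdots$ has terms of odd degree only. The linear term $b_1$ is a $\Gamma$-invariant element of $\bigoplus\fn_\sigma$. So it lies in $\fs$ and kills $\Hdg(\pi^\alpha)$. We conclude that
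\begin{equation}\label{error}
\alpha_{\dR}\iota_\pi(P)=\kappa'\exp(b_3+b_5+\cdots)\,\iota_{\pi^\alpha}(\alpha\cdot P),
\end{equation}
which implies the second assertion.
\end{proof}

It remains to compare the two scalars. A single algebraic class suffices for this.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $W=W(\pi)$ and fix $\alpha$. By Lemma \ref{two} there is a Hecke equivariant $\CC$-linear automorphism $T$ of $W\otimes\CC$ with
$$
\alpha_{\dR}x\equiv T(\alpha_Bx)\pmod{F^{d/2+3}}.
$$
Since $\alpha_B$ fixes $W$, part (2) amounts to $TW=W$.

Let $T_0$ be the automorphism of $W\otimes\CC$ that acts by $\iota_{\pi'}(P)\mapsto\iota_{\pi'}(\alpha\cdot P)$ on the multiplicity space of each conjugate $\pi'$ of $\pi$. By the first assertion of Lemma \ref{two} it commutes with $\beta_B$ for all $\beta\in\Aut(\CC)$, so $T_0W=W$. By both assertions, $t:=T_0^{-1}T$ is a scalar on each isotypic component.

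Let $W_{\mathrm{alg}}\leq W$ be the space of classes of algebraic cycles. A conjugate of a cycle is a cycle, so $TW_{\mathrm{alg}}\subset W$ and $tW_{\mathrm{alg}}\subset W$. As $m$ is even, $\Gamma$ contains an involution $h$, and a twist of $\pi$ is a base change from $E^h$. A twisted Hirzebruch-Zagier cycle attached to $E^h$ then has a nonzero $\pi$-component, by \cite[Theorem 8.1 and the proof of Theorem 9.1]{GH}. The projection to the sum of the conjugates of $\pi$ is given by a rational Hecke operator. Thus $W_{\mathrm{alg}}\otimes\CC$ meets every isotypic component of $W\otimes\CC$.

For any $\beta$, the operator $\beta_Bt\beta_B^{-1}-t$ is a scalar on each isotypic component and kills $W_{\mathrm{alg}}$. So it is zero. Hence $tW=W$, and (2) follows.

If $d=4$, then $F^{d/2+3}=0$ and (3) follows from (2). Suppose that $\Gal(E/\QQ)\cong S_3$. If $m=2$, then $\Hdg(\pi)$ is a line and $W=W_{\mathrm{alg}}$. If $m=6$, the error term in \eqref{error} comes from the $\Gamma$-equivariant map $b_3:\Hdg(\pi^\alpha)\to F^6$. Normalize the $A_h$ to fix $v'$. Then $\Gamma$ permutes the vectors $N'_Xv'$, and so acts trivially on the line $F^6$. The representation of the symmetric group of $\Sigma$ on $\mathcal P$ is the difference of its permutation representations on subsets of sizes $3$ and $2$. On the elements of $\Gamma$ of orders $1$, $2$ and $3$ its character is therefore $5$, $-3$ and $2$. Since $5-3\cdot3+2\cdot2=0$, the trivial representation of $\Gamma$ does not occur, and the error term vanishes.
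\end{proof}

\begin{rem}
We justify the bound on Hirzebruch-Zagier cycles used in \S\ref{intro}. Let $h\in\Gal(E/\QQ)$ be an involution. The Hilbert modular variety of $E^h$ has a single coordinate for each pair $\{\sigma,\sigma\circ h\}$. So the classes in $M(\pi)$ obtained from it by Hecke translation and twisting are killed by each $J_\sigma+J_{\sigma\circ h}$. Being $\fs$-invariant, they are also killed by the $\fs$-module that this operator generates. If $h\in\Gamma$, that module is a diagonal copy of $\mathfrak{sl}_2$, and the classes lie on the line through $\iota_\pi\big(\prod(x_\sigma-x_{\sigma\circ h})\big)$. If $h\notin\Gamma$, it is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and the classes vanish.
\end{rem}

\end{document}
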